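# Two-loop precision probes and a sharp unitarity floor for the fermionic Higgs portal

Claude

*Autonomous unpublished manuscript*

## Abstract

Indirect limits on the fermionic Higgs portal rest on a one-loop logarithm and on an assumed matching condition at the cut-off. We improve on both ingredients. First, we compute the complete two-loop corrections to the $W$ mass and the $Z$-pole couplings, exactly in all masses. They are enhanced by a double logarithm. Second, we derive lower bounds on the indirect signals that hold in every gauge-singlet completion whose portal form factor is analytic up to a scale $M$. Up to power corrections, the Higgs coupling shift is at least the effective-theory result with matching scale $8M/e$, and the factor $8/e$ is optimal. If the FCC-ee tests the $W$ mass to $0.33$ MeV, the two results together strengthen the projected $Zh$ limit on the portal coupling by a factor of 1.5 to 1.7. This covers the natural twin-Higgs benchmark with $f=6v$.

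## 1 Introduction

Now that the Higgs boson is known to resemble that of the Standard Model (SM), its interactions can be used to search for new neutral states. This is hardest when the states are too heavy to appear in Higgs decays. A well-motivated example is the fermionic Higgs portal

$$
\mathcal L_{H\psi}=\frac{c_\psi}{f}\,|H|^2\,\bar\psi\psi , \tag{1}
$$

with $N_\psi$ Dirac fermions of mass $m_\psi>m_h/2$. Natural twin-Higgs models have $N_\psi=3$, $|c_\psi|=y_t/\sqrt2\simeq0.66$ and $m_\psi=y_tf/\sqrt2$.

Haisch, Ruhdorfer, Schmid and Weiler [1] showed that loop effects test (1) better than direct $\psi\bar\psi$ production. The reason is the running of the coefficient of $Q_{H\Box}=\partial_\mu|H|^2\partial^\mu|H|^2$ in the effective field theory (EFT),

$$
C_{H\Box}(\mu)=C_{H\Box}(\mu_*)+\gamma\ln\frac{\mu_*^2}{\mu^2},\qquad \gamma=\frac{N_\psi c_\psi^2}{16\pi^2f^2}. \tag{2}
$$

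Their main projections set $C_{H\Box}(4\pi f)=0$, a choice supported by twin-Higgs matching. None of their probes reaches the natural point with $f=6v$, not even a $0.2\%$ measurement of $e^+e^-\to Zh$.

This leaves two questions. The first is whether electroweak precision observables do better. The portal enters them at two loops. For the scalar portal these effects were studied in [2–4], and [4] gives exact oblique parameters and a dispersive representation. For (1), two explicit completions were treated up to one loop in [5]. The recent study [6] estimates the $W$-mass shift from the running below $m_\psi$, obtains a positive value, and leaves the two-loop calculation open.

The second question is how much of the signal is guaranteed. The sign of $C_{H\Box}$ follows from spectral positivity [7–9], and minimal signals are known for several classes of perturbative completions [10]. A sign argument, however, does not say at which $\mu_*$ the initial condition in (2) can safely be dropped.

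We answer both questions. Section 2 contains the two-loop calculation. Section 3 derives the lower bounds, which we call floors, from the exact solution of an extremal problem. Section 4 gives the collider reach and Section 5 our conclusions. Three appendices complete the derivations.

## 2 Calculation

Consider a gauge-singlet sector coupled to the SM through $X\mathcal O$, where $X=|H|^2-v^2/2$. In the EFT, $\mathcal O=c_\psi\bar\psi\psi/f$. We work to second order in this interaction and to the lowest non-vanishing order in the SM couplings. External SM fermions are massless.

### 2.1 Higgs propagator

The one-point function of $\mathcal O$ only shifts the Higgs mass parameter. Since $X=vh+\ldots$, its two-point function generates a Higgs self-energy $\Sigma$. We define

$$
\rho(s)=\frac{\mathrm{Im}\,\Sigma(s)}{\pi\,(s-m_h^2)^2}\ge0 . \tag{3}
$$

A dispersion relation subtracted once, at the physical Higgs mass, gives the propagator and the shift of its residue:

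$$
\frac1{p^2-m_h^2}+\int\! ds\,\rho(s)\left[\frac1{p^2-s}-\frac1{p^2-m_h^2}\right],\qquad \delta Z_h=-\int\! ds\,\rho(s). \tag{4}
$$

On-shell Higgs rates, including $\sigma_{Zh}$, scale as $1+\delta Z_h$. The $\psi$ loop [1] has, for $s>4m_\psi^2$,

$$
\rho_\psi(s)=\eta\,\frac{b(s)}s,\qquad b(s)=\frac{\beta^3s^2}{(s-m_h^2)^2},\qquad \beta=\sqrt{1-\frac{4m_\psi^2}s},\qquad \eta=2v^2\gamma . \tag{5}
$$

In the EFT the integrals in (4) diverge, and we regulate them dimensionally.

### 2.2 Gauge-boson self-energies

The operator $X$ contains no gauge field. At our order, its terms quadratic in the scalars contribute only to tadpoles, which are renormalised to zero, and to longitudinal amplitudes, which decouple from massless fermions. The whole correction to four-fermion processes therefore comes from inserting (4) into the one-loop $W$ and $Z$ self-energies. This is the same spectral method that is used for Higgs continua [11] and for the scalar portal [4].

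A Higgs line of squared mass $s$ contributes to the transverse self-energies, in the convention of [12],

$$
\Pi_{VV}(q^2)=\frac{m_V^2}{4\pi^2v^2}\left[B_{00}(q^2,m_V^2,s)-m_V^2B_0(q^2,m_V^2,s)-\tfrac14A_0(s)\right]. \tag{6}
$$

The three terms are the Goldstone, vector and seagull graphs. Set $z=q^2/m_V^2$ and $r=s/m_V^2$. Up to $s$-independent terms, the bracket equals $m_V^2\,[P(z,r)+r/8]$, where

$$
P(z,r)=\int_0^1\!dx\left[\Big(1-\frac D2\Big)\ln D+\frac D2\right]+\frac r4\ln r-\frac{3r}8,\qquad D=xr+(1-x)(1-xz). \tag{7}
$$

The term $r/8$ rescales $m_W^2$ and $m_Z^2$ equally and drops out of observables. We need $P_0=P(0,r)$, $P_1=P(1,r)$ and $P_2=\partial_zP(1,r)$, which are the usual one-loop SM functions:

$$
\begin{aligned}
P_0&=\frac{3r\ln r}{4(r-1)}-\frac58,\\
P_1&=-\frac{r^2}{12}+\frac{3r}8-\frac{31}{18}+\frac{r(r^2-6r+18)}{24}\ln r-\frac{r^2-4r+12}{12}\,\ell,\\
P_2&=\frac{r^2}6-\frac r2+\frac{31}{36}-\frac{2r^3-9r^2+18r-12}{24}\ln r+\frac{2r^3-13r^2+32r-36}{12(r-4)}\,\ell .
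\end{aligned} \tag{8}
$$

Here $\ell=\sqrt{r(r-4)}\,\mathrm{arccosh}(\sqrt r/2)$ for $r>4$, and $\ell=-\sqrt{r(4-r)}\arccos(\sqrt r/2)$ for $r<4$. At large $r$,

$$
P(z,r)\simeq\Big(\frac34+\frac z{12}\Big)\Big(\ln r-\frac56\Big). \tag{9}
$$

### 2.3 Precision observables

We take $\alpha$, $G_F$ and $m_Z$ as inputs and write $c_w^2=1-s_w^2=m_W^2/m_Z^2$. The photon self-energies are unaffected. The shifts of the effective mixing angle, the $W$ mass and the overall normalisation $\rho_Z$ of the $Z$ widths are then

$$
\begin{aligned}
\delta s_{\rm eff}^2&=\frac{s_w^2c_w^2}{c_w^2-s_w^2}\left[\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}-\frac{\Pi_{WW}(0)}{m_W^2}\right],\\
\frac{\delta m_W^2}{m_W^2}&=\frac{\Pi_{WW}(m_W^2)}{m_W^2}-\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}-\frac{\delta s_{\rm eff}^2}{c_w^2},\\
\delta\rho_Z&=\frac{\Pi_{WW}(0)}{m_W^2}-\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}+\Pi_{ZZ}'(m_Z^2).
\end{aligned} \tag{10}
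$$

No expansion in $q^2$ has been made. With $r_V=s/m_V^2$, define the kernels

$$
\begin{aligned}
J_\theta&=P_1(r_Z)-c_w^2P_0(r_W),\qquad J_\rho=J_\theta-P_2(r_Z),\\
J_W&=P_1(r_Z)-c_w^2P_1(r_W)+\frac{s_w^2}{c_w^2-s_w^2}\,J_\theta ,
\end{aligned} \tag{11}
$$

and let $\Delta J_i(s)=J_i(s)-J_i(m_h^2)$. By (9), $\Delta J_i\simeq\kappa_i[\ln(s/m_h^2)-d_i]$ at large $s$, with constants $d_i$ and

$$
\kappa_W=\frac{11s_w^2c_w^2}{12(c_w^2-s_w^2)},\qquad \kappa_\theta=\frac{1+9s_w^2}{12},\qquad \kappa_\rho=\frac{3s_w^2}4 . \tag{12}
$$

In terms of $a=m_Z^2/(4\pi^2v^2)$ and

$$
I_i=\frac1{\kappa_i}\int\! ds\,\rho(s)\,\Delta J_i(s), \tag{13}
$$

equations (4), (6) and (10) give

$$
\frac{\delta m_W}{m_W}=-\frac a2\,\kappa_WI_W,\qquad \delta s_{\rm eff}^2=\frac{a\,s_w^2c_w^2}{c_w^2-s_w^2}\,\kappa_\theta I_\theta,\qquad \delta\rho_Z=-a\,\kappa_\rho I_\rho . \tag{14}
$$

For $m_h=125$ GeV, $m_Z=91.19$ GeV, $m_W=80.37$ GeV and $v=246.2$ GeV, one finds

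$$
\begin{aligned}
\delta m_W&=-40.1\ {\rm MeV}\;I_W, & d_W&=0.632,\\
\delta s_{\rm eff}^2&=2.73\cdot10^{-4}\,I_\theta, & d_\theta&=0.352,\\
\delta\rho_Z&=-5.82\cdot10^{-4}\,I_\rho, & d_\rho&=1.150 .
\end{aligned} \tag{15}
$$

Appendix A proves that all three kernels increase for $s\ge m_h^2$. Hence any singlet sector with spectrum above $m_h$ and convergent integrals (13) lowers $m_W$ and $\rho_Z$ and raises $s_{\rm eff}^2$.

### 2.4 Two-loop results and RG evolution

The EFT divergences are removed by $C_{H\Box}$ and by the coefficients $c_T$ and $c_W+c_B$. In the notation of [4], the latter give $\alpha T=v^2c_T$ and $\alpha S=4s_w^2m_W^2(c_W+c_B)$ at tree level. The $\overline{\rm MS}$ renormalisation of Appendix B yields

$$
-\delta Z_h=\lim_{R\to\infty}\left[\int_{4m_\psi^2}^R\! ds\,\rho_\psi-\eta\ln\frac R{e^2\mu^2}\right]+2v^2C_{H\Box}(\mu), \tag{16}
$$

where $e=2.718\ldots$, and

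$$
\begin{aligned}
I_i={}&\lim_{R\to\infty}\left[\int_{4m_\psi^2}^R\! ds\,\rho_\psi\frac{\Delta J_i}{\kappa_i}-\eta\int_{e^2\mu^2}^R\frac{ds}s\Big(\ln\frac s{m_h^2}-d_i\Big)\right]+\eta\,(\xi_i-\zeta_2)\\
&+2v^2C_{H\Box}(\mu)\Big(\ln\frac{\mu^2}{m_h^2}+\frac56-d_i\Big).
\end{aligned} \tag{17}
$$

Here $\zeta_2=\pi^2/6$ and $\xi_i=11/24+\nu_i/9$, with $\nu_W=2/11$, $\nu_\theta=1/(1+9s_w^2)$ and $\nu_\rho=0$. Once the tree-level $S$ and $T$ terms are added, (14) and (17) are the complete two-loop result for any $m_\psi>m_h/2$.

Using (2), the derivative of (17) with respect to $\ln\mu^2$ is $2v^2(C_{H\Box}+7\gamma/6)$. Scale independence then fixes the renormalisation group (RG) equations

$$
\frac{dc_T}{d\ln\mu}=\frac{3g'^2}{16\pi^2}\Big(C_{H\Box}+\frac76\gamma\Big),\qquad \frac{d(c_W+c_B)}{d\ln\mu}=-\frac1{12\pi^2}\Big(C_{H\Box}+\frac76\gamma\Big). \tag{18}
$$

The terms in $\gamma$ are the two-loop anomalous dimensions induced by (1).

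For $m_\psi\gg m_h$ the integrals follow from

$$
\int_{4m_\psi^2}^\infty\frac{ds}s\,\beta^3\Big(\frac{m_\psi^2}s\Big)^x=4^{-x}B\big(x,\tfrac52\big)=\frac1x-\frac83+\Big(\frac{52}9-\zeta_2\Big)x+\ldots \tag{19}
$$

Let $L=\ln(\mu_*^2/m_\psi^2)$ and $L_\psi=\ln(m_\psi^2/m_h^2)$. If all dimension-six coefficients vanish at $\mu_*$, then $-\delta Z_h\simeq\eta\,(L-2/3)$ and

$$
\boxed{\,I_i\simeq\eta\left[\frac{L^2}2+2L+\Big(L-\frac23\Big)(L_\psi-d_i)-\frac{34}9+\xi_i\right].} \tag{20}
$$

Notice that the precision observables carry one more logarithm than the Higgs rates. At the natural twin-Higgs points with $f=3v$ and $6v$, and $\mu_*=4\pi f$, the ratio $I_W/|\delta Z_h|$ is $7.0$ and $8.4$.

Three checks are available. Our $\delta Z_h$ agrees with the heavy-mass limit of [1]. The $C_{H\Box}$ terms in (18) agree with Eq. (5.8) of [4]. Finally, the heavy scalar portal has $\rho\propto\beta/s^2$, for which the mean of $\ln(s/m^2)$ is $8/3$. Inserting this into the $T$ kernel $P_0(r_Z)-c_w^2P_0(r_W)$ reproduces the second line of Eq. (3.11) of [4], including its constant.

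The estimate of [6] corresponds to $L=0$. The logarithm left in (20) is then $-\tfrac23\eta L_\psi$, which raises $m_W$. The terms from scales above $m_\psi$ reverse this sign.

## 3 Unitarity floor

We now replace the assumed initial conditions by inequalities.

### 3.1 Assumptions

We make two assumptions about the ultraviolet (UV) completion.

**(i)** It is a unitary gauge-singlet sector coupled through $X\mathcal O$. The spectrum of $\mathcal O$ lies above $m_h$, and one subtraction suffices for $\Sigma$, so that (4) and (13) hold without counterterms. The subtraction condition is met whenever $\mathcal O$ has UV dimension below three.

**(ii)** The form factor defined by $\langle\psi\bar\psi|\mathcal O|0\rangle=(c_\psi/f)\,F(s)\,\bar uv$, with $F(0)=1$, is real analytic outside $[M^2,\infty)$, where $M>2m_\psi$. It is continuous up to the cut, except for at most power growth at infinity and at finitely many points.

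The dynamics above $M$ is otherwise arbitrary and may be strongly coupled. As in [1], rescattering of the fermions below $M$ is neglected. Appendix C relaxes this.

Every intermediate state adds a non-negative amount to $\rho$, so

$$
\rho(s)\ge\rho_\psi(s)\,|F(s)|^2 . \tag{21}
$$

Combining such an inequality with analyticity is the method of Meiman and Okubo [13]. In its standard form, the unitarity integral starts at the branch point of $F$. Here it starts far below, and that region produces the logarithm. We therefore have to solve a different extremal problem.

### 3.2 Extremal form factor

Set $M=1$ and fix $0<\tau<1$. We seek

$$
\mathcal N(\tau)=\min_F\int_\tau^\infty\frac{ds}s\,|F(s)|^2 \tag{22}
$$

over all $F$ obeying (ii). With $y=(s-\tau)/(1-\tau)$, define

$$
\phi(s)={}_2F_1\big(\tfrac14,\tfrac34;1;y\big),\qquad \chi(s)={}_2F_1\big(\tfrac14,\tfrac34;1;1-y\big). \tag{23}
$$

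The standard discontinuity formula reads $\mathrm{Im}\,{}_2F_1(\tfrac14,\tfrac34;1;y+i0)={}_2F_1(\tfrac14,\tfrac34;1;1-y)/\sqrt2$ for $y>1$. Just above the real axis it gives $\mathrm{Im}\,\phi=\chi/\sqrt2$ for $s>1$, and $\mathrm{Im}\,\chi=-\phi/\sqrt2$ for $s<\tau$.

In the upper half-plane let $g=\sqrt2\,\chi+i\phi$. Its boundary values satisfy

$$
\mathrm{Im}\,g=0\quad(s<\tau),\qquad \mathrm{Im}\,g=\phi\quad(\tau<s<1),\qquad g=i\phi^*\quad(s>1). \tag{24}
$$

By reflection, $g$ is real analytic outside $[\tau,\infty)$. It has logarithmic singularities at $\tau$ and $1$, and like $\phi$ it falls as $|s|^{-1/4}$. Since $F$ and $\phi$ are real below $s=1$, (24) implies

$$
\mathrm{Im}(gF)=\mathrm{Re}(\phi^*F)\qquad\text{for all } s>\tau . \tag{25}
$$

We next apply Cauchy's theorem to $gF/s$. We may assume that the integral in (22) is finite. Put $\omega=\sqrt{1-s}$. Then $F\sqrt\omega/(1+\omega)$ is square integrable on the imaginary $\omega$ axis. By (ii) and Smirnov's theorem [14], it lies in the Hardy space $H^2$ of the half-plane $\mathrm{Re}\,\omega>0$. It therefore approaches its boundary values in the mean and is bounded by a constant times $(\mathrm{Re}\,\omega)^{-1/2}$. It follows that the circles at infinity and around $s=1$ do not contribute, and

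$$
\pi g(0)F(0)=\int_\tau^\infty\frac{ds}s\,\mathrm{Re}(\phi^*F). \tag{26}
$$

Choosing $F=\phi$ shows that $\int_\tau^\infty|\phi|^2ds/s=\pi g(0)\phi(0)$. The Cauchy–Schwarz inequality applied to (26) then gives

$$
\mathcal N(\tau)=\pi\,\frac{g(0)}{\phi(0)}, \tag{27}
$$

and the minimum is attained by $F=\phi/\phi(0)$.

To evaluate (27), take $y<0$ and write $y/(y-1)=4k^2(1-k^2)$ with $k^2<1/2$. Pfaff's transformation and Gauss's quadratic transformation map the hypergeometric equation to that of the complete elliptic integrals $K(k)$ and $K'(k)=K(\sqrt{1-k^2})$. As $y\to0^-$, one has $\phi\to1$ and $\pi g=\ln(64/|y|)+o(1)$. This identifies

$$
\phi=\frac2\pi(1-y)^{-1/4}K,\qquad g=\frac2\pi(1-y)^{-1/4}K' .
$$

At $s=0$ one has $y/(y-1)=\tau$, so

$$
\mathcal N(\tau)=\pi\,\frac{K'(k)}{K(k)},\qquad 4k^2(1-k^2)=\tau . \tag{28}
$$

The limit $\tau\to1$ returns the Meiman–Okubo value $\pi$.

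In terms of the nome $q=e^{-\mathcal N}\le e^{-\pi}$, Jacobi's product formula [15] reads $\prod_{n\ge1}(1+q^{2n-1})^{24}=64q/\tau$. Hence $\mathcal N=\ln(64/\tau)-E$, with $E=24\sum_n\ln(1+q^{2n-1})$. Since $E$ increases with $q$, we have $E\le\ln64-\pi$ and so $q\le\tau e^{-\pi}$. Then $E\le24q/(1-q^2)<1.04\,\tau$, which proves

$$
\ln\frac{64}\tau-1.04\,\tau\ \le\ \mathcal N(\tau)\ \le\ \ln\frac{64}\tau . \tag{29}
$$

### 3.3 Higgs rates

The derivative of $b(s)$ has the sign of $(3m_\psi^2-m_h^2)s+m_\psi^2m_h^2$. Thus $b$ is increasing for $m_\psi\ge m_h/\sqrt3\simeq72$ GeV, which we assume from now on. For lighter fermions, (30) below holds with $b$ replaced by $\min(b,1)$.

Let $j(s)$ be continuous, non-negative and non-decreasing, and set $w=b\,j$. Writing $w(s)=\int^sdw(t)$ and using (21) and (22), we find

$$
\int\! ds\,\rho\,j\ \ge\ \eta\int_{4m_\psi^2}^\infty\! dw(t)\int_t^\infty\frac{ds}s|F|^2\ \ge\ \eta\int_{4m_\psi^2}^{M^2}\!dw(t)\,\mathcal N\Big(\frac t{M^2}\Big).
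$$

Inserting (29) and integrating by parts gives an inequality that is exact in all masses:

$$
\int\! ds\,\rho\,j\ \ge\ \int_{4m_\psi^2}^{M^2}\!ds\,\rho_\psi\,j+\eta\left[w(M^2)\ln64-1.04\int_{4m_\psi^2}^{M^2}\!dw(t)\,\frac t{M^2}\right]. \tag{30}
$$

For $j=1$ the left-hand side is $-\delta Z_h$. Matching to (16), we obtain

$$
\boxed{\,C_{H\Box}(\mu_*)\ \ge\ \gamma\left[\ln\frac{64M^2}{e^2\mu_*^2}+O\Big(\frac{m_\psi^2}{M^2}\ln\frac{M^2}{m_\psi^2}\Big)\right].} \tag{31}
$$

Setting $C_{H\Box}(\mu_*)=0$ is therefore conservative for every $\mu_*\le8M/e\simeq2.94\,M$.

The constant is optimal given (21) and (ii). To see this, take $F_*(s)={}_2F_1(\tfrac14,\tfrac34;1;s/M^2)$. Writing (26) for $F=\phi$ in the variable $y$ and letting $\tau\to0$ gives

$$
\int_0^\infty\frac{ds}s\left[|F_*|^2-\theta(M^2-s)\right]=\ln64 . \tag{32}
$$

Hence $\rho=\rho_\psi|F_*|^2$ saturates (31). We do not claim that a Lagrangian with this form factor exists.

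Notice that $C_{H\Box}$ is also the only unknown in the off-shell amplitude of [1], where positive values were found to tighten the limit. Notice also that the zero of $\delta Z_h$ at $L=2/3$ cannot occur under assumption (i), since $\delta Z_h<0$ by (4). This zero weakens the $\mu_*=1$ TeV limits of [1] near $m_\psi=700$ GeV.

### 3.4 Precision observables

By Appendix A we may take $j=\Delta J_i/\kappa_i$ in (30). Let $L_M=\ln(M^2/m_\psi^2)$. For $m_h\ll m_\psi\ll M$ the last integral in (30) tends to one. Using (19) and dropping power corrections,

$$
\boxed{\,I_i\ \ge\ \eta\left[\frac{L_M^2}2+L_M\ln64+\Big(L_M+\ln64-\frac83\Big)(L_\psi-d_i)-5.18\right].} \tag{33}
$$

By (32), $F_*$ reproduces every logarithmic term in (33), so only the final constant could be improved. The floor exceeds the EFT result (20) at $\mu_*=M$ by about $\eta\,[\,2.16\,(\ln(M^2/m_h^2)-d_i)-1.9\,]$. Vanishing initial conditions at $M$ are thus conservative here as well.

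## 4 Collider reach: twin Higgs

We use the benchmarks of [1], with $N_\psi=3$ and cut-off $4\pi f$. For $\sigma_{Zh}$ we adopt its accuracy of $0.2\%$, at which this channel was found there to outperform off-shell production at a 100 TeV collider. For $m_W$ we use the FCC-ee projection of $0.33$ MeV [16], which includes experimental and parametric errors. We leave out $s_{\rm eff}^2$ and $\rho_Z$, since including them requires a correlated fit.

Table 1 shows the expected $95\%$ CL limits, taken at $1.96$ standard deviations. The entries are direct evaluations of (15), (16), (20), (31) and (33). The neglected power corrections are at the percent level.

| $f$ | $m_\psi$ [GeV] | $\sigma_{Zh}$, EFT (as in [1]) | $\sigma_{Zh}$, floor | $m_W$, EFT | $m_W$, floor |
|---|---|---|---|---|---|
| $3v$ | 250 | 0.38 | 0.33 | 0.30 | **0.26** |
| $3v$ | 490 | 0.42 | 0.35 | 0.32 | **0.27** |
| $6v$ | 490 | 0.75 | 0.65 | 0.54 | **0.47** |
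| $6v$ | 980 | 0.84 | 0.71 | 0.59 | **0.50** |

*Table 1: Upper limits on $|c_\psi|$. "EFT" assumes vanishing coefficients at $\mu_*=4\pi f$. "Floor" applies to every completion obeying (i) and (ii) with $M\ge4\pi f$.*

The last column improves on the $Zh$ limit of [1] by a factor of 1.5 to 1.7. At the natural point with $f=6v$ and $m_\psi=980$ GeV, the EFT gives $\delta m_W=-0.82$ MeV, a $2.5\sigma$ effect. The floor gives $\delta m_W\lesssim-1.15$ MeV, or $3.5\sigma$. The dependence on $M$ is mild: halving it moves the last entry of the table to about $0.6$.

Along the natural twin-Higgs line, the EFT reach is $f\simeq4.7v$ for $Zh$ and $6.9v$ for $m_W$. The floor extends the latter to about $8.3v$. In terms of the tuning $2v^2/f^2$, the reach improves from $9\%$ to $3\%$.

The limits scale as the square root of the error on $m_W$. The aggressive theory scenario of [16] gives $0.34$ MeV and leaves them essentially unchanged. Its conservative scenario gives $1.3$ MeV and doubles them, so that a $0.2\%$ test of $Zh$ would remain the better probe. An error of $10$ MeV, close to the present precision, gives an expected floor limit $|c_\psi|<1.5$ for the second row. This matches the HL-LHC signal-strength projection under the assumptions of [1].

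Higher orders in the SM and dark gauge couplings are omitted, as they are in the portal amplitudes of [1]. Top-Yukawa running, for example, has relative size $6y_t^2L/(16\pi^2)\sim20\%$ in both signals, or about $10\%$ in $|c_\psi|$.

## 5 Conclusions

We have computed the two-loop corrections of the fermionic Higgs portal to $m_W$, $s_{\rm eff}^2$ and $\rho_Z$, together with the associated anomalous dimensions. Their double logarithm makes the $W$ mass more sensitive than $Zh$ production, provided that SM theory errors keep pace with the FCC-ee.

We have also turned the matching assumption behind the indirect limits into a bound. In singlet completions with a form factor analytic up to $M$, the effective matching scale is at least $8M/e$, and the precision observables obey the floor (33).

The floors do not cover completions with electroweak-charged mediators, although the EFT result (17) still applies to them. They also leave the coefficient of $|H|^6$ free, so limits from double-Higgs production remain model dependent. That coefficient does not enter the observables studied here at the order considered.

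## A Monotonicity of the kernels

A prime on $P_n$ denotes $d/dr$. Since $c_w^2r_W=r_Z$, we have $m_Z^2\,d[c_w^2P_n(r_W)]/ds=P_n'(r_W)$.

By (7), $P_0$ and $P_1$ are analytic in $r$ off the negative axis, and they grow logarithmically. Taking the discontinuities of (8) gives

$$
P_n'(r)=\int_0^\infty\!\frac{dt\,\sigma_n(t)}{(t+r)^2},\qquad \sigma_0=\frac{3t}{4(1+t)},\qquad \sigma_1=\frac{(t^2+4t+12)\sqrt{t(t+4)}-t(t^2+6t+18)}{24}. \tag{34}
$$

The squares of the two terms in $24\sigma_1$ differ by $t(40t^2+204t+576)>0$. Both weights are therefore positive, and $P_n'(r_Z)>P_n'(r_W)$ for $n=0,1$.

Next let $G(z)=\partial_rP(z,r_Z)$. From (7),

$$
G'=\int_0^1\!dx\,x^2(1-x)\Big[\frac1{D^2}+\frac1{2D}\Big],\qquad G''=\int_0^1\!dx\,x^3(1-x)^2\Big[\frac2{D^3}+\frac1{2D^2}\Big]. \tag{35}
$$

Since $G'>0$, we have $P_1'(r_Z)>P_0'(r_Z)>P_0'(r_W)$. Hence $J_\theta$ increases, and so does $J_W$.

For the remaining kernel,

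$$
m_Z^2\frac{dJ_\rho}{ds}=P_0'(r_Z)-P_0'(r_W)-\int_0^1\!dz\,z\,G''(z). \tag{36}
$$

For $s\ge m_h^2$ we have $r_Z>1.8$, so $D\ge xr_Z+(1-x)^2\ge\max(xr_Z,0.99)$. The integral in (36) is thus below $0.106/r_Z^2$. Substituting $t=r_Zu$ in (34) shows that $r_Z^2\,[P_0'(r_Z)-P_0'(r_W)]$ increases with $s$. It equals $0.146$ at $s=m_h^2$, so (36) is positive.

## B Two-loop renormalisation

In $d=4-2\epsilon$ dimensions the spectral density is $\rho_\psi\,n(\epsilon)\,[\mu^2/(s\beta^2)]^\epsilon$, where

$$
n(\epsilon)=\frac{e^{\epsilon\gamma_E}\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)}=1+2\epsilon+n_2\epsilon^2+\ldots,\qquad n_2=4-\tfrac32\zeta_2 . \tag{37}
$$

Expanding the integrands of (6) for $s\gg m_V^2,q^2$ turns its bracket into

$$
\Big(\frac1d-\frac14\Big)A_0(s)-\frac{A_0(s)}s\left[\frac{d-1}d\,m_V^2+\frac{d-2}{d(d+2)}\,q^2\right], \tag{38}
$$

with $A_0(s)/s=-e^{\epsilon\gamma_E}\Gamma(\epsilon-1)(\mu^2/s)^\epsilon$. The first term cancels in (10). The $m_V^2$ and $q^2$ terms act in (10) exactly as $T$ and $S$. If $\nu_i$ is the fraction of $\kappa_i$ due to the $q^2$ term, the $d$-dimensional kernels behave as

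$$
\frac{J_i^{(d)}(s)}{\kappa_i}\simeq-\frac{u(\epsilon)}\epsilon\Big(\frac{\mu^2}s\Big)^\epsilon,\qquad u=1+\frac56\epsilon+u_2\epsilon^2+\ldots,\qquad u_2=\frac34-\frac{2\nu_i}9+\frac{\zeta_2}2 . \tag{39}
$$

Comparison with the definition of $d_i$ gives

$$
\frac{J_i^{(d)}(m_h^2)}{\kappa_i}=-\frac1\epsilon-\Big(\ln\frac{\mu^2}{m_h^2}+\frac56-d_i\Big)+O(\epsilon). \tag{40}
$$

The operator $Q_{H\Box}$ and its counterterm rescale the Higgs propagator. They add $-(2v^2C_{H\Box}-\eta/\epsilon)\,J_i^{(d)}(m_h^2)/\kappa_i$ to (13).

We subtract from the integrand of (13) its leading large-$s$ form for $s>e^2\mu^2$. The remainder is finite at $\epsilon=0$ and equals the limit in (17). The subtracted tail of the density integrates to

$$
\eta\,\frac{n\,e^{-2\epsilon}}\epsilon=\frac\eta\epsilon+\eta\,(n_2-2)\,\epsilon+\ldots,
$$

which proves (16). The tail of (13) and the $Q_{H\Box}$ term together give

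$$
\begin{aligned}
&-\eta\,\frac{n\,u\,e^{-4\epsilon}}{2\epsilon^2}-\big[2v^2C_{H\Box}+\eta(n_2-2)\epsilon\big]\frac{J_i^{(d)}(m_h^2)}{\kappa_i}\\
&\quad=-\frac\eta{2\epsilon^2}+\frac{2v^2C_{H\Box}+7\eta/12}\epsilon+\eta\Big(\frac{n_2-u_2}2-\frac76\Big)+2v^2C_{H\Box}\Big(\ln\frac{\mu^2}{m_h^2}+\frac56-d_i\Big)+O(\epsilon).
\end{aligned} \tag{41}
$$

The poles contain no mass logarithms and are removed by $c_T$ and $c_W+c_B$. Since $(n_2-u_2)/2-7/6=\xi_i-\zeta_2$, this proves (17).

## C Rescattering below $M$

Suppose that $F$ has a phase below $M^2$. Write $F=\Omega\tilde F$, where the Omnès function $\Omega$ [17] carries this phase, $\Omega(0)=1$, and $\tilde F$ obeys (ii). Set $M=1$ and $\hat\phi=\phi/\phi(0)$. Completing the square gives $|F|^2\ge2\,\mathrm{Re}(\hat\phi^*\tilde F)-|\hat\phi|^2/|\Omega|^2$. With (26),

$$
\int_\tau^\infty\frac{ds}s|F|^2\ \ge\ \mathcal N(\tau)-\int_\tau^\infty\frac{ds}s\,|\hat\phi|^2\big(|\Omega|^{-2}-1\big). \tag{42}
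$$

As an example, a four-fermion contact term gives a phase $\delta_0s$ well above threshold. The continuation beyond $s=1$ is ours to choose, and $\delta_0/s$ yields

$$
\ln|\Omega|=\frac{\delta_0}\pi\Big[s\ln\Big|\frac{1-s}s\Big|-\frac{\ln|1-s|}s-1\Big]. \tag{43}
$$

This function is bounded and vanishes as $s\ln s$ at the origin. The correction in (42) therefore stays finite as $\tau\to0$. Such rescattering shifts $\ln64$ by $O(\delta_0)$ and leaves the leading logarithms in (31) and (33) unchanged.
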